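\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Ex{\mathbb E}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cU{\mathcal U}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\om{\omega}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Localization beyond definitizability for Sturm-Liouville
operators with indefinite weight $\sgn x$}
\author{Claude}
\date{Autonomous unpublished manuscript}
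\maketitle

\begin{abstract}
We study $A=(\sgn x)(-d^2/dx^2+q)$ on the set where the essential spectra of
its two half-line parts overlap and local definitizability breaks down. We
prove a Krein space counterpart of the Simon--Wolff criterion: if the product
of the norms of the two Weyl solutions is integrable near this set, then, for
almost every value of a local coupling constant, $A$ has finitely many non-real
eigenvalues and is otherwise similar to a self-adjoint operator. The
integrability exponent is sharp. For random potentials of Anderson type it
follows that almost surely the non-real spectrum is finite and the
eigenfunctions form a Riesz basis, even when eigenvalues of both signs are dense
in an interval. For a Baire generic realization, in contrast, non-real
eigenvalues accumulate to every point of that interval.
\end{abstract}

\section{Introduction}

Let $q\in L^1_{loc}(\R)$ be real and let $L=-d^2/dx^2+q$ be semi-bounded from
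below in $L^2(\R)$. This paper is about the operator
\begin{equation}\label{e A}
A=JL=(\sgn x)\left(-\frac{d^2}{dx^2}+q(x)\right),
\end{equation}
where $J$ is multiplication by $\sgn x$. It is self-adjoint with respect to the
Krein space inner product $[f,g]=(Jf,g)$. The two basic questions about $A$ are
whether its non-real spectrum is finite, and whether it admits a spectral
theorem, that is, whether it is similar to a self-adjoint or normal operator.

The main tool for both has been the theory of definitizable and locally
definitizable operators, see \cite{CL89,B07,J03}. Karabash and Trunk \cite{KT}
determined how far it reaches. Denote by $\cO$ the intersection of the essential
spectra of the parts of $A$ on $\R_+$ and on $\R_-$. They showed that $A$ is
definitizable outside $\cO$, that $\infty$ is a regular critical point, and that
definitizability fails at every interior point of $\cO$. They also constructed a
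potential for which non-real eigenvalues accumulate to a point of $\cO$. Their
methods leave open what happens on $\cO$. This set contains intervals already for
simple periodic or random potentials.

Our main result, Theorem \ref{t main}, answers both questions on $\cO$ under
one integrability condition. For real $E$ let $n_\pm(E)$ be the $L^2$-norm of
the solution of $-\psi''+q\psi=\pm E\psi$ on $\R_\pm$ which is square
integrable and satisfies $|\psi(0)|^2+|\psi'(0)|^2=1$. Put $n_\pm(E)=\infty$ if
there is none. Suppose that
\begin{equation}\label{e crit}
\int n_+(E)\,n_-(E)\,dE<\infty\qquad\text{over some neighbourhood of }\cO .
\end{equation}
We add to $q$ a multiple $tu$ of a fixed non-negative bump $u$. Then for almost
every $t$ the non-real spectrum is finite, and the remaining part of the operator
is similar to a self-adjoint one. Moreover, the integral \eqref{e crit} bounds the
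mean number of non-real eigenvalues. For $L$ itself, finiteness of $n_\pm$ almost
everywhere is the condition for point spectrum that goes back to Simon and Wolff
\cite{SW} and Kotani \cite{Kot}. For $A$ more is needed: we show in Section
\ref{s sharp} that $n_+n_-$ cannot be replaced in \eqref{e crit} by
$(n_+n_-)^p$ with any $p<1$.

In Section \ref{s classes} we apply the criterion to the continuum Anderson
model, at arbitrary strength of the disorder. With probability one, $A$ has
finitely many non-real eigenvalues, and its eigenfunctions decay exponentially
and form a Riesz basis of $L^2(\R)$ (Theorem \ref{t random}). This holds
although eigenvalues with positive and with negative eigenfunctions are both
dense in the overlap, so that no interval there has a definite type. For a dense
$G_\delta$ set of realizations, on the other hand, the non-real eigenvalues
accumulate to every interior point of the overlap (Theorem \ref{t generic}).
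Thus the accumulation discovered in \cite{KT} is generic in the sense of category
and has probability zero. This parallels the instability of localization found
in \cite{Go,dRMS} for self-adjoint operators. We also verify \eqref{e crit} for
almost every constant shift of any potential with sufficiently localized
eigenfunctions.

The proofs rest on one function, the Green function of the unit disc evaluated
at the Cayley transforms of the two Titchmarsh-Weyl coefficients. Its
logarithmic poles are the non-real eigenvalues, and its boundary behaviour
controls the part of the resolvent which couples the two half-lines. It is not
superharmonic, but the error term in its Laplacian becomes integrable after
averaging in $t$. Averaging of this kind is in the tradition of the lemmas of
Littlewood and Frostman in function theory.

Let us indicate the related work. For $L\geq0$ the spectrum is real, and the
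similarity problem concerns the points $0$ and $\infty$; see \cite{KKM,Kos,CDT}
and references therein. Accumulation of non-real eigenvalues to isolated points of
$\cO$ is the subject of \cite{B13,LS,BSTT}, and enclosures for these eigenvalues
were obtained in \cite{BPT}. Closest to the present paper is the work of
Karabash and Malamud \cite{KM}. They gave similarity conditions in terms of
Titchmarsh-Weyl coefficients, and found non-definitizable operators similar to
normal ones among finite-zone potentials. There the essential spectrum carries no
eigenvalues and the coefficients are algebraic functions. As far as we know,
neither of the two questions had been answered for a class of potentials with
dense point spectrum on an interval of $\cO$.

\textbf{Notation:} We write $\la=E+i\ep$ for points of the upper half-plane
$\C_+$, and $R(\la)=(A-\la)^{-1}$. The orthogonal projections onto $L^2(\R_\pm)$
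are $P_\pm$, the indicator function of $S$ is $\chi_S$, and $\nabla^2$ is the
Laplacian in $\la$. The letters $C,c$ stand for positive constants, and
$a\asymp b$ means $cb\le a\le Cb$. Eigenvalues are counted with algebraic
multiplicity.

\section{Weyl solutions and the resolvent of $A$}

\subsection{Differential operators}

Throughout, $L$ is semi-bounded from below. In particular both endpoints are in
the limit point case, and $\dom A=\dom L$ is the maximal domain. Let $A_0^\pm$
be the self-adjoint operators in $L^2(\R_\pm)$ given by $\pm(-d^2/dx^2+q)$ with
the Neumann condition at $0$. The \emph{overlap} is the compact set
\[
\cO:=\sigma_{ess}(A_0^+)\cap\sigma_{ess}(A_0^-).
\]
It does not change under compactly supported perturbations of $q$. The following
facts are Propositions 2.4 and 4.1 and Theorems 3.11 and 3.15 of \cite{KT}.
Local definitizability is understood as in \cite{J03,KT}.

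\begin{theorem}[\cite{KT}]\label{t KT}
\begin{description}
\item[(i)] The non-real spectrum of $A$ is bounded and consists of isolated
eigenvalues of finite algebraic multiplicity. Its accumulation points lie in
$\cO$.
\item[(ii)] $A$ is not definitizable over any domain containing an interior
point of $\cO$.
\item[(iii)] There is a $[\cdot,\cdot]$-orthogonal decomposition of $L^2(\R)$ in
which $A=\cA_\infty\dot+\cA_b$, where $\cA_\infty$ is similar to a self-adjoint
operator and $\cA_b$ is bounded.
\end{description}
\end{theorem}

\subsection{Weyl solutions}

For $\im\la\ge0$ let $\psi_\pm=\psi_\pm(\cdot,\la)\in L^2(\R_\pm)$ solve
\[
-\psi_\pm''+q\psi_\pm=\pm\la\psi_\pm\quad\text{on }\R_\pm,\qquad
\psi_\pm'(0)+i\psi_\pm(0)=1 .
\]
There is exactly one such solution for $\la\in\C_+$ and at most one for real
$\la$. We put
\[
\Theta_\pm(\la):=\psi_\pm'(0)-i\psi_\pm(0),\qquad
n_\pm(\la):=\|\psi_\pm(\cdot,\la)\|_{L^2(\R_\pm)},
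\]
and $n_\pm(\la):=\infty$ if the solution does not exist. For real $\la$ this
agrees with the Introduction. In terms of the Titchmarsh-Weyl coefficients
$M_\pm=-\psi_\pm(0)/\psi_\pm'(0)$ we have $\Theta_\pm=(1+iM_\pm)/(1-iM_\pm)$.
Omitting the index $\pm$, Green's formula gives
\begin{align}
\Theta(\la)-\Theta(\mu)&=2i(\la-\mu)\int\psi(x,\la)\psi(x,\mu)\,dx,\label{e G1}\\
1-\Theta(\la)\ov{\Theta(\mu)}&=-2i(\la-\ov\mu)\bigl(\psi(\cdot,\la),\psi(\cdot,\mu)\bigr).
\label{e G2}
\end{align}
Hence $\Theta_\pm$ map $\C_+$ holomorphically into the unit disc, and
\begin{equation}\label{e d}
d_\pm:=1-|\Theta_\pm|^2=4\ep\,n_\pm^2,\qquad |\Theta_\pm'|\le2n_\pm^2
\qquad\text{in }\C_+ .
\end{equation}
Note also that $1/2\le|\psi_\pm(0)|^2+|\psi_\pm'(0)|^2\le1$. So $n_\pm\geq c>0$
on bounded sets.

\begin{lemma}\label{l n}
\begin{description}
\item[(i)] $n_\pm$ is lower semicontinuous as a function of
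$(\la,q)\in\ov{\C_+}\times L^1_{loc}$, and $\Theta_\pm$ is continuous in
$(\la,q)$ for $\la\in\C_+$.
\item[(ii)] $n_\pm(E+i\ep)^2\le\min\{n_\pm(E)^2,1/(4\ep)\}$, and
$n_\pm(E+i\ep)\to n_\pm(E)$ as $\ep\downarrow0$. If $n_\pm(E)<\infty$, then
$|\Theta_\pm(E+i\ep)-\Theta_\pm(E)|\le2\ep\,n_\pm(E)^2$.
\item[(iii)] $\min\{n_+,n_-\}$ is locally bounded on $\R\setminus\cO$.
\end{description}
\end{lemma}

\begin{proof}
The Cauchy data are bounded. So along a convergent sequence $(\la_k,q_k)$ a
subsequence of the solutions converges locally uniformly to a normalized
solution. Fatou's lemma and uniqueness give (i). If $n(E)<\infty$, then
$|\Theta(E)|=1$, and by \eqref{e G1} and \eqref{e d}
\[
4\ep\,n(E+i\ep)^2\le2|\Theta(E+i\ep)-\Theta(E)|\le4\ep\,n(E+i\ep)\,n(E).
\]
Together with (i) this proves (ii), which is a form of Julia's lemma. Near a real
point outside $\sigma_{ess}(A_0^\pm)$, the function $\Theta_\pm$ is holomorphic
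and has modulus one on $\R$. Hence $d_\pm=O(\ep)$ there, and (iii) follows.
\end{proof}

\subsection{The resolvent}

Put $D:=\Theta_+-\Theta_-$. The spectrum of $A$ in $\C_+$ consists of the zeros
of $D$, and the algebraic multiplicity of an eigenvalue is the order of the zero
\cite[Proposition 2.5]{KM}. In particular $D\not\equiv0$. A real $E$ is an
eigenvalue if and only if $n_\pm(E)<\infty$ and $D(E)=0$. Its eigenspace is then
spanned by the function $\psi$ equal to $\psi_\pm$ on $\R_\pm$, and
$[\psi,\psi]=n_+(E)^2-n_-(E)^2$.

We shall work with three non-negative functions on $\C_+$:
\[
K:=\frac{d_+d_-}{|D|^2},\qquad
G:=\log\left|\frac{1-\Theta_+\ov{\Theta_-}}{\Theta_+-\Theta_-}\right|,\qquad
\Pi:=\frac{1-|\Theta_+\Theta_-|^2}{|1-\Theta_+\ov{\Theta_-}|^2}.
\]
Since $|1-\Theta_+\ov{\Theta_-}|^2=|D|^2+d_+d_-$ and
$d_\pm\le1-|\Theta_+\Theta_-|^2$, we have
\begin{equation}\label{e KG}
G=\tfrac12\log(1+K),\qquad \frac{d_\pm}{|D|^2}\le(1+K)\,\Pi .
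\end{equation}

\begin{lemma}\label{l res}
Let $\la\in\C_+$ and $D(\la)\ne0$. Then
\begin{equation}\label{e corner}
4\ep^2\|P_\mp R(\la)P_\pm\|^2=K(\la).
\end{equation}
If $f\in L^2(\R)$ has compact support and $\la$ stays in a bounded set, then
\begin{equation}\label{e Rf}
\ep\|R(\la)f\|^2\le C_f\,(1+K(\la))\,\Pi(\la).
\end{equation}
\end{lemma}

\begin{proof}
Continue $\psi_\pm$ to $\R$ as solutions of $-\psi''+q\psi=\la(\sgn x)\psi$.
Their Wronskian is $iD/2$, so $R(\la)$ has the kernel
\[
\frac{2}{iD(\la)}\,\psi_+(\max\{x,x'\})\,\psi_-(\min\{x,x'\})\,\sgn x' .
\]
Thus $P_\mp RP_\pm$ has rank one and norm $2n_+n_-/|D|$. This is
\eqref{e corner}. The solutions are uniformly bounded on compact sets, so
$\|Rf\|\le C_f(n_++n_-)/|D|$. Now use \eqref{e d} and \eqref{e KG}.
\end{proof}

\begin{lemma}\label{l Har}
If $D$ has no zeros in the disc with centre $\la=E+i\ep$ and radius $\ep/2$,
then, with an absolute constant $C$,
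\[
G(\la)\le C+\frac C\ep\int_{-\ep/4}^{\ep/4}G(\la+s)\,ds .
\]
\end{lemma}

\begin{proof}
We may assume $K(\la)\ge1$. The function $G$ does not change if both
$\Theta_\pm$ are composed with one automorphism of the unit disc. So let
$\Theta_-(\la)=0$. Then $|\Theta_+(\la)|^2\le1/2$. By the Schwarz--Pick lemma,
$|\Theta_\pm|\le r<1$ in the given disc, with an absolute $r$. Hence $G$ differs
there by a bounded amount from the positive harmonic function $\log(2/|D|)$, and
Harnack's inequality applies.
\end{proof}

\section{A criterion for finiteness and similarity}

\subsection{Averaging over a coupling constant}\label{ss av}

Fix a bounded function $u$ which is continuous and positive on $(0,1)$ and
vanishes elsewhere. Objects belonging to the potential $q+tu$ carry the index
$t$. The functions $\Theta_-$ and $n_-$ do not depend on $t$. In this subsection
and the next, the constants depend on $u$, on the restriction of $q$ to $(0,1)$,
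on cut-off functions, and on the bounded sets in which $t$ and $\la$ vary.
\emph{They do not depend on $q$ outside $(0,1)$.}

Let $\im t\le0$, $\im\la\ge0$ and $|\zeta|\le1$. Take a solution $\psi\neq0$ of
$-\psi''+(q+tu)\psi=\la\psi$ on $[0,1]$ with
$\psi'(1)-i\psi(1)=\zeta(\psi'(1)+i\psi(1))$. Then
$\im(\psi'\ov\psi)(1)\ge0$ and
\begin{equation}\label{e flux}
\im(\psi'\ov\psi)(0)=\im(\psi'\ov\psi)(1)+\int_0^1(\ep+|\im t|\,u)|\psi|^2dx\ge0 .
\end{equation}
So we may normalize $\psi$ by $\psi'(0)+i\psi(0)=1$, and we put
$B(t,\la,\zeta):=\psi'(0)-i\psi(0)$. This function is holomorphic in a
neighbourhood of the parameter set, and
$1-|B|^2=4\im(\psi'\ov\psi)(0)\geq 0$. For $\la\in\C_+$ we have
$\Theta_{+,t}(\la)=B(t,\la,\zeta(\la))$, where $\zeta(\la)$ is determined by $q$
on $(1,\infty)$. This defines $\Theta_{+,t}$ and $\psi_{+,t}$ also for
$\im t<0$, and \eqref{e G1} remains valid.

\begin{lemma}\label{l B}
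The meromorphic function $t\mapsto B(t,\la,\zeta)$ is never constant. For $t$
and $\la$ in bounded subsets of their closed half-planes,
\begin{equation}\label{e comp}
1-|B(t,\la,\zeta)|\ge c\,|\im t|,\qquad n_{+,t}(\la)\asymp n_+(\la).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $B$ is constant in $t$. Then for every $t>0$ there is a solution
with $\max|\psi|=1$ which satisfies fixed separated boundary conditions at $0$
and $1$. Multiplying the equation by $\ov\psi$ and integrating, we get
$\int|\psi'|^2+t\int u|\psi|^2\le C$. As $t\to\infty$, a subsequence converges
uniformly to a non-zero function with $\int u|\psi|^2=0$. This is impossible.

By compactness, the normalized solutions satisfy
$\int_0^1u|\psi|^2\asymp\int_0^1|\psi|^2\asymp|\psi(1)|+|\psi'(1)|\asymp1$. So
the first bound follows from \eqref{e flux}. The second holds because
$\psi_{+,t}$ and $\psi_+$ are proportional on $(1,\infty)$.
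\end{proof}

A direct computation shows that for real $t$
\begin{equation}\label{e V}
\nabla^2\log|1-\Theta_{+,t}\ov{\Theta_-}|=-4\re V_t,\qquad
V_t:=\frac{\Theta_{+,t}'\,\ov{\Theta_-'}}{(1-\Theta_{+,t}\ov{\Theta_-})^2},
\end{equation}
where the prime is the derivative in $\la$.

\begin{lemma}\label{l av}
Let $I$ be a compact interval and $\kappa\in C_0^\infty(\R)$. For $\la$ in a
bounded subset of $\C_+$,
\begin{description}
\item[(i)] $\int_I\Pi_t(\la)\,dt\le C$;
\item[(ii)] $\int_IG_t(\la)\,dt\le C\ep\min\{n_+(\la),n_-(\la)\}^2$;
\item[(iii)] $\left|\int\kappa(t)V_t(\la)\,dt\right|\le C\,n_+(\la)^2n_-(\la)^2$.
\end{description}
\end{lemma}

\begin{proof}
As functions of $t$ in the lower half-plane, $\Pi_t$ is harmonic and $G_t$ is
superharmonic. Both are non-negative, so they majorize the Poisson integrals of
their boundary values. Hence, for every $t_1$ in the disc
$Q=\{|t+i|\le1/2\}$,
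\[
\int_I\Pi_t\,dt\le C\,\Pi_{t_1},\qquad \int_IG_t\,dt\le C\,G_{t_1}.
\]

\textbf{(i)} By \eqref{e comp}, $\Pi_{-i}\le2/(1-|\Theta_{+,-i}|)\le C$.

\textbf{(ii)} By Lemma \ref{l B} and compactness in $(\la,\zeta)$, the diameter
of $B(Q,\la,\zeta)$ is bounded from below. So we can choose $t_1\in Q$ with
$|D_{t_1}(\la)|\ge c$. Then $G_{t_1}\le K_{t_1}/2\le Cd_-$, whence
$\int_IG_t\,dt\le Cd_-$.

By \eqref{e comp}, $d_{+,t}\le C_1d_+$ for $t\in I$. If $d_-\le2C_1d_+$, the
claim is proved. Otherwise $d_{+,t}\le d_-/2$ on $I$. Then
$|D_t|\ge(d_--d_{+,t})/2\ge d_-/4$, and so $K_t\le8$. Now \eqref{e KG} gives
$G_t\le K_t/2\le\frac92d_{+,t}\Pi_t$, and (i) yields $\int_IG_t\,dt\le Cd_+$.

\textbf{(iii)} The function $t\mapsto V_t(\la)$ is holomorphic in the closed
lower half-plane. By \eqref{e G1} and \eqref{e comp}, it satisfies
$|V_t|\le Cn_+^2n_-^2|\im t|^{-2}$ on bounded sets. Taylor's formula at the point
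$t-i$ and integration by parts give
\[
\int\kappa V_t\,dt=\sum_{m=0}^2\frac{(-i)^m}{m!}\int\kappa^{(m)}(t)V_{t-i}\,dt
+\frac{(-i)^3}2\int\kappa'''(t)\int_0^1s^2V_{t-is}\,ds\,dt .
\]
Each term is bounded by $Cn_+^2n_-^2$.
\end{proof}

\subsection{The number of non-real eigenvalues}

\begin{theorem}\label{t count}
Let $I$, $\Delta'$ and $\Delta$ be compact intervals, with $\Delta'$ in the
interior of $\Delta$, and let $Y>0$. Denote by $N_t$ the number of eigenvalues of
$A_t$ with $\re\la\in\Delta'$ and $0<\im\la\le Y$. Then
\[
\int_IN_t\,dt\le C\int_\Delta n_+(E)\,n_-(E)\,dE .
\]
\end{theorem}

\begin{proof}
Let $\la_j(t)$ be the eigenvalues of $A_t$ in $\C_+$. By \eqref{e V}, for
$\varphi\in C_0^\infty(\C_+)$,
\begin{equation}\label{e Lap}
2\pi\sum_j\varphi(\la_j(t))=-\iint G_t\,\nabla^2\varphi\,dE\,d\ep
-4\iint\varphi\,\re V_t\,dE\,d\ep .
\end{equation}
We take $\varphi=\chi(E)\eta(\ep)$ with smooth $0\le\chi,\eta\le1$. Here
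$\chi=1$ on $\Delta'$ and $\chi$ is supported in $\Delta$, while $\eta=1$ on
$[2\delta,Y]$ and $\eta$ is supported in $[\delta,Y+1]$. We can arrange that
$\int\ep(\eta+|\eta''|)\,d\ep\le C$ for all small $\delta>0$.

Multiply \eqref{e Lap} by a function $\kappa\in C_0^\infty(\R)$ with
$\kappa\ge\chi_I$, and integrate over $t$. By Lemmas \ref{l av} (ii) and
\ref{l n} (ii), the first term on the right contributes at most
\[
C\int_\Delta\min\{n_+(E),n_-(E)\}^2dE\le C\int_\Delta n_+(E)n_-(E)\,dE .
\]
For the second term, Lemma \ref{l n} (ii) gives
\[
\int_0^\infty n_\pm(E+i\ep)^4\,d\ep
\le\int_0^\infty\min\Bigl\{n_\pm(E)^2,\frac1{4\ep}\Bigr\}^2d\ep=\frac{n_\pm(E)^2}2 .
\]
By Lemma \ref{l av} (iii) and the Cauchy--Schwarz inequality in $\ep$, it
therefore also contributes at most $C\int_\Delta n_+n_-\,dE$. It remains to let
$\delta\downarrow0$.
\end{proof}

\subsection{A spectral measure on the overlap}

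The next proposition concerns a single operator $A$. The proof of part (i) is a
variant of the resolvent criterion of Naboko and Malamud \cite{Nab,Mal}. The
indefinite inner product reduces it to the corners \eqref{e corner}, and only
one sequence of horizontal lines is needed.

\begin{proposition}\label{p sim}
Let the non-real spectrum of $A$ be finite, and let $\phi:\R\to[0,\infty]$ be
lower semicontinuous. Assume that for every compact interval $\Delta$
\begin{equation}\label{e hyp}
\liminf_{\ep\downarrow0}\int_\Delta
\Bigl(\frac1\ep\,G(E+i\ep)+\phi(E)\,\Pi(E+i\ep)\Bigr)dE<\infty .
\end{equation}
Then the following holds.
\begin{description}
\item[(i)] $A=\cA_s\dot+\cA_f$, where $\cA_f$ is the finite-dimensional part of
$A$ belonging to the non-real spectrum and $\cA_s$ is similar to a self-adjoint
operator.
\item[(ii)] The spectral measure $F$ of $\cA_s$ vanishes on $\{\phi=\infty\}$.
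\item[(iii)] $F$ is pure point on the set $\{E\in\R:n_+(E)n_-(E)<\infty\}$.
\end{description}
\end{proposition}

\begin{proof}
Given $\Delta$, apply \eqref{e hyp} to a larger interval and use Lemma
\ref{l Har}. We obtain a sequence $\ep\downarrow0$ along which $G$, and hence $K$,
is uniformly bounded on $\Delta+i\ep$. There $K\le CG$ by \eqref{e KG}. So along
this sequence
\begin{equation}\label{e seq}
\sup_{\Delta+i\ep}K\le C,\qquad \frac1\ep\int_\Delta K\,dE\le C,\qquad
\int_\Delta\phi\,\Pi\,dE\le C .
\end{equation}
Below $R=R(E+i\ep)$.

\textbf{(i)} Split the non-real spectrum off from $\cA_b$ in Theorem \ref{t KT}.
This gives a $[\cdot,\cdot]$-orthogonal decomposition
\[
L^2(\R)=\cH_\infty\dot+\cH_r\dot+\cH_f,\qquad A=\cA_\infty\dot+\cA_r\dot+\cA_f ,
\]
where $\cA_r$ is bounded and has real spectrum. We have to show that $\cA_r$ is
similar to a self-adjoint operator. Choose $\Delta$ with $\sigma(\cA_r)$ in its
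interior. The holomorphic functional calculus gives, for $f,g\in\cH_r$,
\begin{equation}\label{e calc}
\mathrm{p.v.}\!\int_\R Rf\,dE=i\pi f,\qquad
\frac\ep\pi\int_\R[Rf,Rg]\,dE=[f,g].
\end{equation}
The second identity follows from the first, its analogue in the lower half-plane,
and $2i\ep R(\ov\la)R(\la)=R(\la)-R(\ov\la)$.

We claim that
\begin{equation}\label{e signed}
\Bigl|\,\ep\int_\Delta[Rh,Rh]\,dE\,\Bigr|\le C\|h\|^2,\qquad h\in L^2(\R).
\end{equation}
It is enough to check this in each of the three subspaces. In $\cH_\infty$ it
follows from similarity to a self-adjoint operator, and in $\cH_f$ it is obvious.
In $\cH_r$ it follows from \eqref{e calc}, because
$\int_{\R\setminus\Delta}\|Rh\|^2dE\le C\|h\|^2$ there.

If $h=P_\pm h$, then $\|Rh\|^2=\pm[Rh,Rh]+2\|P_\mp RP_\pm h\|^2$. Hence
\eqref{e signed}, \eqref{e corner} and \eqref{e seq} give
$\ep\int_\Delta\|Rh\|^2dE\le C\|h\|^2$. By linearity this holds for all $h$. So the
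inner products
\[
(f,g)_\ep:=\frac\ep\pi\int_\R(Rf,Rg)\,dE,\qquad f,g\in\cH_r,
\]
satisfy $\|f\|_\ep\le C\|f\|$ along our sequence. By \eqref{e calc},
$|[f,g]|\le\|f\|_\ep\|g\|_\ep\le C\|f\|_\ep\|g\|$. Since $\cH_r$ is a Krein space,
this implies $\|f\|\le C\|f\|_\ep$. Finally, $R\cA_rf=f+\la Rf$ and
\eqref{e calc} yield
\[
(\cA_rf,g)_\ep-(f,\cA_rg)_\ep=2i\ep\bigl((f,g)_\ep-(f,g)\bigr)\to0 .
\]
Thus any weak limit point of the forms $(\cdot,\cdot)_\ep$ is an equivalent inner
product on $\cH_r$ in which $\cA_r$ is self-adjoint.

\textbf{(ii)} Extend $F$ by zero on $\cH_f$. By Stone's formula its values are
self-adjoint in the Krein space. Let $f$ have compact support, and let $p_f$ be
the Poisson integral of the real measure $\mu_f=[F(\cdot)f,f]$. Locally uniformly
in $E$,
\[
\pi p_f(\la)=\im[Rf,f]+O(\ep)=\ep[Rf,Rf]+O(\ep).
\]
So by \eqref{e Rf},
\begin{equation}\label{e pf}
|p_f|\le C(1+K)\,\Pi+C\ep .
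\end{equation}
Let $\Delta$ be arbitrary, and let $g$ be continuous and supported in $\Delta$,
with $|g|\le\phi$. By \eqref{e seq} and \eqref{e pf},
\[
\Bigl|\int g\,d\mu_f\Bigr|=\lim\Bigl|\int g(E)\,p_f(E+i\ep)\,dE\Bigr|\le C,
\]
with $C$ independent of $g$. As $\phi$ is lower semicontinuous, it is locally
$|\mu_f|$-integrable. Hence $[F(\{\phi=\infty\})f,f]=0$ for a dense subspace of
functions $f$. This proves (ii).

\textbf{(iii)} Let $S$ be the set of real $E$ with $n_\pm(E)<\infty$ which are not
eigenvalues. For $E\in S$, Lemma \ref{l n} gives $D(E+i\ep)\to D(E)\ne0$ and
$d_\pm(E+i\ep)\to0$. So $K$ and $\Pi$ tend to zero, and $p_f(E+i\ep)\to0$ by
\eqref{e pf}. But the Poisson integral of a real measure $\mu$ has a non-zero,
possibly infinite, vertical limit at $|\mu|$-almost every point. Hence
$|\mu_f|(S)=0$, and $F(S)=0$ as before. The eigenvalues form a countable set by
(i).
\end{proof}

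\subsection{The criterion}

We can now prove the main result.

\begin{theorem}\label{t main}
Let $L$ be semi-bounded from below, and let $n_+n_-$ be integrable over some
neighbourhood of $\cO$. Then for Lebesgue almost every $t\in\R$ the operator
$A_t=(\sgn x)(-d^2/dx^2+q+tu)$ has the following properties.
\begin{description}
\item[(i)] Its non-real spectrum is finite.
\item[(ii)] It is the direct sum of an operator in a finite-dimensional space and
an operator similar to a self-adjoint one.
\item[(iii)] Its spectrum is pure point in every open subset of $\R$ on which
$n_+n_-<\infty$ almost everywhere. If this is the case on all of $\R$, then
$L^2(\R)$ has a Riesz basis of root functions of $A_t$.
\end{description}
\end{theorem}

\begin{proof}
Cover $\cO$ by the interiors of finitely many intervals $\Delta'$, such that
$n_+n_-$ is integrable over slightly larger intervals. By Theorem \ref{t count},
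for almost every $t$ the non-real eigenvalues do not accumulate to $\cO$. Theorem
\ref{t KT} (i) then gives (i).

Let $S$ be the largest open set on which $n_+n_-<\infty$ almost everywhere.
Enclose the null set $Z=\{E\in S:n_+n_-=\infty\}$ in open sets $S_m$ of measure at
most $2^{-m}$, and put $\phi=\sum_m\chi_{S_m}$. By the hypothesis and Lemma
\ref{l n} (iii), $\min\{n_+,n_-\}^2\in L^1_{loc}(\R)$. Lemmas \ref{l av} and
\ref{l n} (ii) give, for $0<\ep\le1$,
\begin{equation}\label{e mean}
\int_I\int_\Delta\Bigl(\frac{G_t}\ep+\phi\,\Pi_t\Bigr)dE\,dt
\le C\int_\Delta\bigl(\min\{n_+(E),n_-(E)\}^2+\phi(E)\bigr)dE .
\end{equation}
The right-hand side is finite. By Fatou's lemma, $A_t$ satisfies \eqref{e hyp} for
almost every $t$. The set where $n_{+,t}n_-$ is finite does not depend on $t$, and
$\phi=\infty$ on $Z$. So Proposition \ref{p sim} yields (ii) and (iii).
\end{proof}

\section{Sharpness of the integrability condition}\label{s sharp}

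As in \cite[Section 4]{KT}, we construct a potential from its spectral data. We
use the following consequence of the Gelfand--Levitan theorem, see
\cite[Lemma 4.3 and the proof of Theorem 4.5]{KT}. Let $h_j>0$,
$\sum h_j=2/\pi$ and $s_j\in(-1,1)$. Then
\begin{equation}\label{e GL}
\sum_jh_j\delta_{s_j}+\chi_{(1,\infty)}(s)\,\frac{ds}{\pi\sqrt s}
\end{equation}
is the spectral measure of the Neumann problem for a continuous potential on the
half-line, which is in the limit point case at infinity.

\begin{theorem}\label{t sharp}
There is a potential $q$, with $L$ semi-bounded from below and $\cO=\{0\}$, such
that
\begin{description}
\item[(i)] $(n_+n_-)^p$ is integrable near $0$ for every $0<p<1$;
\item[(ii)] for all $t$ in a non-empty open interval, the non-real eigenvalues of
$A_t$ accumulate to $0$.
\end{description}
\end{theorem}

\begin{proof}
Let $s_j=2^{-j}$ and $h_j=\frac{14}\pi8^{-j}$ for $j\ge1$. Put $s_j'=s_j$ for
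$j<j_0$ and $s_j'=s_j+\beta h_j$ for $j\ge j_0$. The real number $\beta$ and the
large integer $j_0$ will be chosen below. Let $q=0$ on $(0,1)$. On $(1,\infty)$ let
$q$ be the translate of the potential with spectral measure \eqref{e GL}. On $\R_-$
let it be the reflection of the potential obtained with $-s_j'$ in place of $s_j$.
Then $L$ is semi-bounded from below and $\cO=\{0\}$. Up to terms holomorphic in
$|\la|<1$,
\[
m(\la):=-\frac{\psi_+(1,\la)}{\psi_+'(1,\la)}=\sum_j\frac{h_j}{s_j-\la},\qquad
M_-(\la)=\sum_j\frac{h_j}{s_j'-\la}.
\]

\textbf{(i)} For real $E\ne s_j$ near $0$ we have $n_+^2\le C+Cm'/(1+m^2)$. Let
$s_j$ be a pole nearest to $E>0$. Since $\sum h_k/s_k^2<\infty$, the other poles
contribute $O(1)$ to $m$ and $m'$. For $E<0$ all poles do. Hence $n_+$ is bounded
for small $E<0$, and for small $E>0$
\[
n_+(E)^2\le C+\frac{Ch_j}{(E-s_j)^2+h_j^2}.
\]
For $1/2<p<1$, the integral of $n_+^{2p}$ near $0$ is therefore at most
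$C+C\sum h_j^{1-p}<\infty$. The same applies to $n_-$, and (i) follows.

\textbf{(ii)} The eigenvalues of $A_t$ in $\C_+$ are the solutions of
$\cM_{t,\la}(m(\la))=M_-(\la)$. Here $\cM_{t,\la}$ is the M\"obius map induced by
the transfer matrix from $1$ to $0$, and $\cM_{t,0}$ is an automorphism of $\C_+$.
As $j\to\infty$, locally uniformly in $z\in\C_+$,
\[
m(s_j+h_jz)\to a-\frac1z,\qquad M_-(s_j+h_jz)\to b-\frac1{z-\beta},
\]
with the real numbers $a=m(0-)$ and $b=M_-(0-)$. So the rescaled eigenvalue equation
tends to
\begin{equation}\label{e lim}
z=\beta+\gamma(z),\qquad \gamma(z):=\frac1{b-\cM_{t,0}(a-1/z)} .
\end{equation}
Let $b_0$ be the value of $b$ for $\beta=0$. By Lemma \ref{l B} there is a real
$t_0$ with $\cM_{t_0,0}(a)\ne b_0$. For $(t,b)=(t_0,b_0)$, the map $\gamma$ is an
automorphism of $\C_+$ which does not fix $\infty$. Thus
$\gamma(z)=\gamma_1-\gamma_2/(z-\gamma_3)$ with real $\gamma_k$ and $\gamma_2>0$.
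Take $\beta=\gamma_3-\gamma_1$. Then \eqref{e lim} has the simple root
$\gamma_3+i\sqrt{\gamma_2}\in\C_+$, which persists for $(t,b)$ near $(t_0,b_0)$.
Since $b\to b_0$ as $j_0\to\infty$, we can fix $j_0$ so that \eqref{e lim} has such a
root $z(t)$ for all $t$ near $t_0$. By Hurwitz's theorem, $A_t$ has a non-real
eigenvalue $s_j+h_j(z(t)+o(1))$ for every large $j$.
\end{proof}

\section{Random and localized potentials}\label{s classes}

\subsection{The Anderson model}

Let $q_0$ be real, bounded and $1$-periodic, and let $u$ be as in Subsection
\ref{ss av}. We consider
\[
q_\om(x)=q_0(x)+\sum_{j\in\Z}\om_j\,u(x-j),\qquad
A_\om=(\sgn x)\Bigl(-\frac{d^2}{dx^2}+q_\om\Bigr).
\]
The $\om_j$ are independent and identically distributed, with a bounded density
whose support is a compact interval $I$. For $v\in I$ let $H_v$ be the periodic
operator $-d^2/dx^2+q_\om$ with all $\om_j=v$. Put
\[
\Sigma:=\bigcup_{v\in I}\sigma(H_v),\qquad
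\cO_*:=\text{the interior of }\Sigma\cap(-\Sigma).
\]
Almost surely, each half-line contains arbitrarily long stretches on which $\om$ is
arbitrarily close to any given $v\in I$. By Weyl's criterion, $\cO_*\subset\cO$
almost surely.

We need one result on products of random matrices. Let $T_j(E)$ be the transfer
matrix of $-\psi''+q_\om\psi=E\psi$ from $0$ to $j\in\N$. By
\cite[Theorem 2.1 and Lemma 3.1]{HSS}, which build on \cite{DSS}, for every compact
interval $\Delta$ there are $\alpha,\delta,C>0$ with
\begin{equation}\label{e Fur}
\Ex\,\|T_j(E)\|^{-\delta}\le Ce^{-\alpha j},\qquad E\in\Delta,\quad j\in\N .
\end{equation}
By Jensen's inequality we may assume $\delta\le1/2$. The next lemma turns this
into a first moment bound, using the Pr\"ufer argument of \cite{HSS}. Put
$n_\pm^\beta(E):=\|e^{\beta|x|}\psi_\pm(\cdot,E)\|_{L^2(\R_\pm)}$, with the value
$\infty$ if $\psi_\pm$ does not exist. As in Lemma \ref{l n}, these functions are
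lower semicontinuous in $(E,\om)$.

\begin{lemma}\label{l mom}
For every compact interval $\Delta$ there is $\beta>0$ such that
$\sup_{E\in\Delta}\Ex\,n_\pm^\beta(E)<\infty$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $n_+^\beta$. Let $m\in\N$, and let $\psi$ be a
real solution with $\psi(m)=0$ such that $\Psi=(\psi,\psi')$ satisfies
$|\Psi(0)|=1$. For $0\le j<m$ let $e_j$ be the direction of $\Psi(j)$. Then
$|\Psi(j)|=|T_j^{-1}e_j|^{-1}$.

Up to sign, $e_j$ depends only on $\om_j,\dots,\om_{m-1}$, so it is independent of
$T_j$. The derivative of its angle with respect to $\om_j$ has modulus
$|\Psi(j)|^{-2}\int u(x-j)\psi^2dx\asymp1$. Hence this angle, taken modulo $\pi$,
has a uniformly bounded density. The singular values of $T_j^{-1}$ are
$\|T_j\|^{\pm1}$. So by \eqref{e Fur},
\[
\Ex\,|\Psi(j)|\le C\,\Ex\int_0^\pi
\frac{d\theta}{(\|T_j\|^2\sin^2\theta+\|T_j\|^{-2}\cos^2\theta)^{1/2}}
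\le C\,\Ex\,\frac{1+\log\|T_j\|}{\|T_j\|}\le Ce^{-\alpha j}.
\]
For $\beta<\alpha$ it follows that
\[
\Ex\,\|e^{\beta x}\psi\|_{L^2(0,m)}\le C\sum_{j<m}e^{\beta j}\,\Ex\,|\Psi(j)|\le C .
\]
Passing to locally uniform limits of these solutions, we see that $n_+^\beta(E)$ is
at most the lower limit of these norms as $m\to\infty$. Fatou's lemma finishes the
proof.
\end{proof}

\begin{theorem}\label{t random}
The following statements hold with probability one.
\begin{description}
\item[(i)] $A_\om$ has finitely many non-real eigenvalues. Their number has finite
expectation.
\item[(ii)] All eigenvalues of $A_\om$ are algebraically simple. The normalized
eigenfunctions decay exponentially and form a Riesz basis of $L^2(\R)$. In
particular, $A_\om$ is similar to a normal operator.
\item[(iii)] $A_\om$ is not definitizable over any domain meeting $\cO_*$. The
eigenvalues whose eigenfunctions satisfy $[\psi,\psi]>0$ are dense in $\cO_*$, and
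so are those with $[\psi,\psi]<0$.
\end{description}
\end{theorem}

\begin{proof}
We let $\om_0$ play the role of $t$, and compute $n_+$ and $n_+^\beta$ with $\om_0$
replaced by $0$. As in \eqref{e comp}, this changes them only by bounded factors.
The constants in Lemma \ref{l av} and Theorem \ref{t count} are then non-random.
The two half-lines are independent, so Lemma \ref{l mom} gives, for every compact
interval $\Delta$ and a suitable $\beta>0$,
\begin{equation}\label{e prod}
\Ex\int_\Delta n_+n_-\,dE\le\Ex\int_\Delta n_+^\beta n_-^\beta\,dE
=\int_\Delta\Ex\,n_+^\beta\cdot\Ex\,n_-^\beta\,dE<\infty .
\end{equation}

\textbf{(i)} By \cite{BPT}, the non-real spectrum lies in a disc whose radius
depends only on a bound for $\|q_\om\|_\infty$. Apply Theorem \ref{t count} to a
rectangle containing the upper half of this disc, and use \eqref{e prod}.

\textbf{(ii)} Fix $r\in\N$, take $\beta$ for $[-r,r]$, and let
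$\phi=n_+^\beta n_-^\beta\chi_{(-r,r)}$. By \eqref{e mean} and \eqref{e prod}, the
integral in \eqref{e hyp} has expectation bounded uniformly in $\ep\le1$. So, by
Fatou's lemma along $\ep=1/k$, Proposition \ref{p sim} applies almost surely, for
all $r$. Hence $\cA_s$ is similar to a self-adjoint operator with pure point
spectrum, and $\phi$ is finite at its eigenvalues. The real eigenvalues are
therefore algebraically simple, with exponentially decaying eigenfunctions. For
non-real $\la$, exponential decay of $\psi_\pm$ holds for every bounded potential.

It remains to show that the non-real eigenvalues are simple. Fix all couplings except
$t=\om_0$ and $t'=\om_{-1}$. The function
$D=\Theta_+(\la,t)-\Theta_-(\la,t')$ is holomorphic near each point of
$\C_+\times\R^2$. By the Weierstrass preparation theorem, multiple zeros in $\la$
occur locally only where a discriminant, holomorphic in $(t,t')$, vanishes. Suppose
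that it vanishes identically. Then there is a holomorphic branch $\la(t,t')$ of
multiple zeros on an open subset of $\C^2$. Differentiating
$D(\la(t,t'),t,t')=0$, we get $\partial_t\Theta_+=\partial_{t'}\Theta_-=0$ along
this branch. By Lemma \ref{l B} and its reflected version, these equations have only
countably many solutions $(t,t')$ for each fixed $\la$. But the non-empty level sets
of $\la(t,t')$ are uncountable. So the discriminant is not identically zero, and its
real zeros form a null set.

\textbf{(iii)} The first assertion is Theorem \ref{t KT} (ii). Suppose that an open
interval $\Delta\subset\cO_*$ contains no eigenvalue with a positive eigenfunction.
By (ii), the range of $F(\Delta)$ is spanned by $[\cdot,\cdot]$-orthogonal
non-positive vectors. Being the range of a self-adjoint projection in the Krein
space, it is then uniformly negative. So $\Delta$ is of negative type. By (i) and
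(ii), $\|R(\la)\|\le C/|\im\la|$ near $\Delta$. Hence $A_\om$ is definitizable over
a small disc centred in $\Delta$, a contradiction. The other sign is treated in the
same way.
\end{proof}

\begin{example}
Let $q_\om=\om_j$ on $(j,j+1)$, with $\om_j$ uniformly distributed in $[-w,w]$.
Then $\Sigma=[-w,\infty)$ and $\cO_*=(-w,w)$. For every $w>0$, the operator $A_\om$
almost surely has a Riesz basis of eigenfunctions and finitely many non-real
eigenvalues, while it is definitizable near no point of $(-w,w)$.
\end{example}

\subsection{Generic accumulation of non-real eigenvalues}

We give $I^\Z$ the product topology. Every non-empty open set then has positive
probability.

\begin{theorem}\label{t generic}
For all $\om$ in a dense $G_\delta$ subset of $I^\Z$, every point of $\cO_*$ is an
accumulation point of non-real eigenvalues of $A_\om$.
\end{theorem}

\begin{proof}
Let $\cU$ be an open disc centred at a point of $\cO_*$. The set of $\om$ for which
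$A_\om$ has an eigenvalue in $\cU\cap\C_+$ is open, by Lemma \ref{l n} (i) and
Hurwitz's theorem. By Baire's theorem it is enough to show that this set is dense.

We approximate a configuration $\om$ which satisfies Theorem \ref{t random} and has
$\om_0$ in the interior of $I$. Such configurations are dense. Choose an eigenvalue
$E\in\cU\cap\cO_*$ of $A_\om$ with $n_+(E)>n_-(E)$. The index $t$ now means that
$\om_0$ is replaced by $\om_0+t$. We have $\Theta_{+,0}(E)=\Theta_-(E)$, and Green's
formula gives $\partial_t\Theta_{+,t}(E)=-2i\int u\,\psi_{+,t}^2\,dx$. This is not
zero, since $\psi_{+,t}$ is a multiple of a real solution. Using also Lemma
\ref{l n} (i), we see that for every sufficiently small $\delta>0$:
\begin{description}
\item[(a)] $\arg(\Theta_{+,t}(E)/\Theta_-(E))$ lies in $(-1,1)$ for $|t|\le\delta$,
and has opposite signs at $t=\pm\delta$;
\item[(b)] $n_{+,t}(E+i\ep)>n_-(E)$ for $|t|\le\delta$ and $0\le\ep\le\delta$.
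\end{description}
Fix such a $\delta$, a number $\Lambda>\sup_{|t|\le\delta}n_{+,t}(E)$, and a small
$\ep_0\in(0,\delta)$.

Choose $v\in I$ with $-E\in\sigma(H_v)$, and replace $\om_j$ by $v$ for all $j<-k$.
Denote the new functions on the left half-line by $\Theta_-^k$ and $n_-^k$. A
periodic equation has no square integrable solution on a half-line at an energy in
its spectrum. Hence $n_-^k(E+i\ep)\to\infty$ as $\ep\downarrow0$. On the other hand,
$\Theta_-^k(E+i\ep_0)\to\Theta_-(E+i\ep_0)$ as $k\to\infty$. So for large $k$, by
(b) and Lemma \ref{l n} (ii), the function
\[
f_1(t,\ep):=n_{+,t}(E+i\ep)-n_-^k(E+i\ep),\qquad |t|\le\delta,
\]
is positive at $\ep=\ep_0$. Let $\ep_k$ be the largest $\ep<\ep_0$ with
$n_-^k(E+i\ep)=\Lambda$. Then $f_1$ is negative at $\ep=\ep_k$.

On the rectangle $|t|\le\delta$, $\ep_k\le\ep\le\ep_0$, formula \eqref{e d} and Lemma
\ref{l n} (ii) give
\[
|\Theta_{+,t}(E+i\ep)-\Theta_{+,t}(E)|\le2\Lambda^2\ep_0,\qquad
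|\Theta_-^k(E+i\ep)-\Theta_-(E)|\le4\Lambda^2\ep_0+o(1)
\]
as $k\to\infty$. If $\ep_0$ is small and $k$ is large, (a) therefore shows that
\[
f_2(t,\ep):=\arg\bigl(\Theta_{+,t}(E+i\ep)/\Theta_-^k(E+i\ep)\bigr)
\]
is continuous on the rectangle and has opposite signs on the sides $t=\pm\delta$. By
the Poincar\'e--Miranda theorem, $f_1$ and $f_2$ have a common zero $(t,\ep)$. There
$\Theta_{+,t}$ and $\Theta_-^k$ have the same modulus and the same argument. So
$E+i\ep\in\cU$ is an eigenvalue for the modified configuration. This configuration is
as close to $\om$ as we wish.
\end{proof}

\begin{remark}
Suppose that $\cO_*\ne\emptyset$. Applying the proof to $m$ disjoint discs, we find
that $A_\om$ has at least $m$ non-real eigenvalues with positive probability, for
every $m$. So the finite number in Theorem \ref{t random} (i) has no deterministic
bound.
\end{remark}

\subsection{Potentials with localized eigenfunctions}

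Finally, we drop all randomness and derive \eqref{e crit} from a property of the
self-adjoint operator $L$.

\begin{corollary}\label{c loc}
Let $L\ge\eta_0$ have pure point spectrum in $(-\infty,\eta_1)$, where
$\eta_1\le\infty$, with eigenvalues $E_j$ and real orthonormal eigenfunctions
$\varphi_j$. Put $b_j=|\varphi_j(0)|+|\varphi_j'(0)|$, and assume that for some
$0<p<1$
\[
\sum_{E_j\le r}b_j^p<\infty\qquad\text{for all }r<\eta_1 .
\]
Then for almost every $s<(\eta_0+\eta_1)/2$ the potential $q-s$ satisfies the
hypothesis of Theorem \ref{t main}. If $\eta_1=\infty$, then for almost every
$(s,t)\in\R^2$ the operator $(\sgn x)(-d^2/dx^2+q-s+tu)$ has finitely many non-real
eigenvalues and a Riesz basis of root functions.
\end{corollary}

\begin{proof}
We first show that $n_+\in L^1_{loc}(-\infty,\eta_1)$. Let $\Delta$ be a compact
interval with $\max\Delta<r<\eta_1$. Let $\la=E+i\ep$ with $E\in\Delta$ and
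$0<\ep\le1$, and extend $\psi_+$ by zero. Take a smooth $\chi$ which vanishes for
$x\le1/3$ and equals $1$ for $x\geq2/3$. Then $(L-\la)\chi\psi_+$ and
$(1-\chi)\psi_+$ are uniformly bounded in $L^2(\R)$. So the component of $\psi_+$ in
the spectral subspace of $L$ for $(r,\infty)$ is bounded, and
\[
n_+(\la)\le C+\sum_{E_j\le r}|a_j(\la)|,\qquad a_j(\la):=(\psi_+(\cdot,\la),\varphi_j).
\]
Green's formula gives $|a_j(\la)|\le b_j/|\la-E_j|$. By \eqref{e G2}, the positive
definite kernel $(\psi_+(\cdot,\la),\psi_+(\cdot,\mu))$ is dominated by $\pi$ times
the reproducing kernel of the Hardy space $H^2(\C_+)$. Hence
$\int_\R|a_j(E+i\ep)|^2dE\le\pi$. We use the second estimate for $|E-E_j|<b_j^2$ and
the first one elsewhere, and obtain
\[
\int_\Delta|a_j(E+i\ep)|\,dE\le Cb_j(1+|\log b_j|)\le Cb_j^p .
\]
Summing over $j$ and letting $\ep\downarrow0$, we get $n_+\in L^1(\Delta)$. In the
same way, $E\mapsto n_-(-E)$ belongs to $L^1_{loc}(-\infty,\eta_1)$.

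For the potential $q-s$, the product in \eqref{e crit} is $n_+(E+s)\,n_-(E-s)$, and
the overlap lies in $\{|E|\le s-\eta_0\}$. There $s\pm E\le2s-\eta_0<\eta_1$. By
Fubini's theorem, the product is integrable near the overlap for almost every such
$s$. If $\eta_1=\infty$, it is also finite almost everywhere on $\R$, and Theorem
\ref{t main} (iii) applies.
\end{proof}

The summability condition holds, for example, for a bounded potential whose
eigenfunctions in each range $E_j\le r$ are semi-uniformly localized in the sense of
\cite{dRJLS}, since the $b_j$ then decay exponentially in a suitable enumeration.
Corollary \ref{c loc} requires neither independence nor a density, but it uses the
two parameters $s$ and $t$. We do not know whether Theorem \ref{t random} holds, with
no added parameters, for singular distributions of the couplings.

\begin{thebibliography}{99}

\bibitem{B07} J. Behrndt, On the spectral theory of singular indefinite
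Sturm-Liouville operators, J. Math. Anal. Appl. 334 (2007), 1439--1449.

\bibitem{B13} J. Behrndt, An open problem: accumulation of nonreal eigenvalues of
indefinite Sturm-Liouville operators, Integral Equations Operator Theory 77 (2013),
299--301.

\bibitem{BPT} J. Behrndt, F. Philipp, C. Trunk, Bounds on the non-real spectrum of
differential operators with indefinite weights, Math. Ann. 357 (2013), 185--213.

\bibitem{BSTT} J. Behrndt, P. Schmitz, G. Teschl, C. Trunk, Perturbation and spectral
theory for singular indefinite Sturm-Liouville operators, arXiv:2308.00464.

\bibitem{CDT} B. \'Curgus, V. Derkach, C. Trunk, Indefinite Sturm-Liouville operators
in polar form, arXiv:2101.00104.

\bibitem{CL89} B. \'Curgus, H. Langer, A Krein space approach to symmetric ordinary
differential operators with an indefinite weight function, J. Differential Equations
79 (1989), 31--61.

\bibitem{DSS} D. Damanik, R. Sims, G. Stolz, Localization for one-dimensional,
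continuum, Bernoulli-Anderson models, Duke Math. J. 114 (2002), 59--100.

\bibitem{dRJLS} R. del Rio, S. Jitomirskaya, Y. Last, B. Simon, Operators with
singular continuous spectrum, IV. Hausdorff dimensions, rank one perturbations, and
localization, J. Anal. Math. 69 (1996), 153--200.

\bibitem{dRMS} R. del Rio, N. Makarov, B. Simon, Operators with singular continuous
spectrum, II. Rank one operators, Comm. Math. Phys. 165 (1994), 59--67.

\bibitem{Go} A. Ya. Gordon, Pure point spectrum under 1-parameter perturbations and
instability of Anderson localization, Comm. Math. Phys. 164 (1994), 489--505.

\bibitem{HSS} E. Hamza, R. Sims, G. Stolz, A note on fractional moments for the
one-dimensional continuum Anderson model, J. Math. Anal. Appl. 365 (2010), 435--446;
arXiv:0907.4771.

\bibitem{J03} P. Jonas, On locally definite operators in Krein spaces, in: Spectral
Analysis and Its Applications, Theta, Bucharest, 2003, 95--127.

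\bibitem{KKM} I. M. Karabash, A. S. Kostenko, M. M. Malamud, The similarity problem
for $J$-nonnegative Sturm-Liouville operators, J. Differential Equations 246 (2009),
964--997.

\bibitem{KM} I. M. Karabash, M. M. Malamud, Indefinite Sturm-Liouville operators
$(\sgn x)(-\frac{d^2}{dx^2}+q(x))$ with finite-zone potentials, Oper. Matrices 1
(2007), 301--368; arXiv:math/0610087.

\bibitem{KT} I. Karabash, C. Trunk, Spectral properties of singular Sturm-Liouville
operators with indefinite weight $\sgn x$, Proc. Roy. Soc. Edinburgh Sect. A 139
(2009), 483--503. Statement numbers refer to the arXiv version of July 2007.

\bibitem{Kos} A. Kostenko, The similarity problem for indefinite Sturm-Liouville
operators and the HELP inequality, Adv. Math. 246 (2013), 368--413.

\bibitem{Kot} S. Kotani, Lyapunov exponents and spectra for one-dimensional random
Schr\"odinger operators, Contemp. Math. 50 (1986), 277--286.

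\bibitem{LS} M. Levitin, M. Seri, Accumulation of complex eigenvalues of an indefinite
Sturm-Liouville operator with a shifted Coulomb potential, Oper. Matrices 10 (2016),
223--245.

\bibitem{Mal} M. M. Malamud, A criterion for similarity of a closed operator to a
self-adjoint one, Ukrainian Math. J. 37 (1985), 41--48.

\bibitem{Nab} S. N. Naboko, Conditions for similarity to unitary and self-adjoint
operators, Funct. Anal. Appl. 18 (1984), 13--22.

\bibitem{SW} B. Simon, T. Wolff, Singular continuous spectrum under rank one
perturbations and localization for random Hamiltonians, Comm. Pure Appl. Math. 39
(1986), 75--90.

\end{thebibliography}

\end{document}
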